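# Short proofs of the Razumov–Stroganov correspondence and of the plane partition formula for nested arches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinn-Justin proved the Razumov–Stroganov conjecture for link patterns with three or four little arches. In the first case he also expressed the ground state entry, with all its spectral parameters, as a weighted sum over plane partitions. We give shorter proofs of both results. The entry and the weighted sum are both equal to a Sylvester determinant of three polynomials. The correspondence with Fully Packed Loops follows, for every link pattern, from two gyration identities and a telescoping sum. This also shortens the general proof of Cantini and Sportiello.

## 1. Introduction

The Razumov–Stroganov (RS) correspondence [1] states that the entries of the ground state of the $O(1)$ loop model count Fully Packed Loop configurations (FPL) with a prescribed link pattern. Zinn-Justin [2] proved it for patterns formed by three sets of nested arches, and outlined an extension to patterns with four little arches. For three sets he obtained a finer result: with the spectral parameters of [3] kept, the entry is a weighted sum over plane partitions in a box. This sum is evaluated in [2] by contour integrals, and again by a symmetry lemma combined with a freezing argument. The FPL numbers are taken from the tiling bijections of [4,5]. A geometric interpretation was later given in [6].

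Cantini and Sportiello proved the correspondence for all link patterns [7], and then gave a second proof through a one-parameter refinement [8]. The latter is the simplest general proof known to us. Neither covers the formula with all spectral parameters.

We first fix notation. A link pattern is a non-crossing pairing of $2n$ points on a circle, labelled modulo $2n$. The rotation $R$ adds $1$ to every label. The operator $e_i$ joins $i$ to $i+1$ and joins their former partners to each other; it does nothing if $i$ and $i+1$ are already joined. These operators act linearly on formal sums of patterns, and we put $H=\sum_i e_i$. Any pattern can be turned into any other by a product of $e_i$, so $H/2n$ is an irreducible stochastic matrix. By the Perron–Frobenius theorem there is a unique positive vector $\psi$ with smallest entry $1$ such that
$$H\psi=2n\,\psi .$$
This is the homogeneous ground state.

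Let $q=e^{2\pi i/3}$. The inhomogeneous transfer matrix $T(t|z_1,\dots,z_{2n})$ surrounds a pattern with a ring of $2n$ plaquettes and erases closed loops. The $i$th plaquette carries two non-crossing arcs in one of the two possible ways, with weights $1-p_i$ and $p_i=(z_i-t)/(qt-q^{-1}z_i)$. The fixed vector $\Psi(z_1,\dots,z_{2n})$ of $T$ does not depend on $t$, and its entries $\Psi_\pi$ are taken to be coprime polynomials. When all $z_i=1$, all $p_i$ have a common value $p$, and $T=R^{\pm1}\big(1+p(H-2n)+O(p^2)\big)$. Hence $\Psi(1,\dots,1)$ is a multiple of $\psi$.

For $a+b+c=n$, the pattern $(a,b,c)$ has three consecutive blocks of $b+c$, $a+c$ and $a+b$ points. There are $c$ nested arches from the first block to the second, $a$ from the second to the third, and $b$ from the third to the first. We write the spectral parameters of the three blocks as $\alpha_i$, $q^2\beta_j$ and $q\gamma_k$. Put
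$$\Delta(y_1,\dots,y_m)=\prod_{i<j}(qy_i-q^{-1}y_j),$$
and write $f\doteq g$ when $f/g$ is a constant of modulus one.

**Theorem A.** *Let $Z_{a,b,c}$ be the weighted sum over lozenge tilings of the $a\times b\times c$ hexagon defined in Sect. 3. With the normalization of Sect. 2,*
$$\Psi_{a,b,c}\doteq\Delta(\alpha)\,\Delta(\beta)\,\Delta(\gamma)\,Z_{a,b,c}.$$

Complete the $n\times n$ grid by $4n$ external legs, so that every vertex has degree four. An FPL colours the edges and legs black and white, with two of each colour at every vertex and with alternating colours on the legs. The black paths pair the $2n$ black legs. Fix the colours of the legs, label the black ones counterclockwise, and let $N_\pi$ be the number of FPL with pairing $\pi$.

**Theorem B.** *For every link pattern $\pi$, one has $\psi_\pi=N_\pi$.*

The two proofs are independent. Theorem A uses the same three facts from [3] as [2] does, and its lattice paths are those of [2]. The new point is a determinant from which both the recurrence and the path expansion can be read off. No integrals and no symmetry lemma are needed. The polynomials we attach to triangles are discrete exponentials in the sense of Kenyon [9], and related determinants for unweighted tilings appear in [10].

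Theorem B contains the RS statement for both families of [2], and its proof uses nothing from [2–5]. It rests on Wieland's gyration [11] and on ideas of Cantini and Sportiello [7,8]. They read the link pattern from the straight vertex of the bottom row, follow this vertex under gyration, and produce $e_i$ by gluing two black legs. In [8] they verify two projections of a scattering equation separately, and then return to the numbers $N_\pi$ by a study of gyration orbits. We instead keep track of both colours of the straight vertex. A single gyration then gives a relation that telescopes, and this relation replaces one of the two projections and the whole study of orbits.

Sect. 2 identifies $\Psi_{a,b,c}$ with the determinant, and Sect. 3 expands the determinant over plane partitions. Sect. 4 takes the homogeneous limit. Sect. 5, with Appendix A, proves Theorem B and can be read on its own.

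## 2. Recurrence relations and their determinant solution

The following properties are proved in [3], in a normalization with $\Psi=1$ for $n=1$.

**Theorem 4 of [3].** *Each $\Psi_\pi$ is homogeneous of degree $n(n-1)$, and has degree at most $n-1$ in each $z_i$.*

**Theorem 1 of [3].** *If no arch of $\pi$ has both ends among the consecutive points $r,\dots,s$, then $\Psi_\pi/\Delta(z_r,\dots,z_s)$ is a polynomial, symmetric in $z_r,\dots,z_s$.*

**Theorem 3 of [3].** *If $\pi$ contains the arch $(i,i+1)$, and $\pi'$ is the pattern left by its removal, then*
$$\Psi_\pi\big|_{z_{i+1}=q^2z_i}=\prod_{k\ne i,i+1}(qz_i-z_k)\ \Psi_{\pi'}(z_1,\dots,z_{i-1},z_{i+2},\dots,z_{2n}).$$

Let $\rho$ be the rainbow pattern, which joins $i$ to $2n+1-i$ for all $i$. Then
$$\Psi_\rho\doteq\Delta(z_1,\dots,z_n)\,\Delta(z_{n+1},\dots,z_{2n}). \tag{2.1}$$
Indeed, the first two properties give this up to a constant, and the third, with $i=n$, shows inductively that the constant has modulus one.

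The first two properties also give $\Psi_{a,b,c}=\Delta(\alpha)\Delta(\beta)\Delta(\gamma)\,\Phi_{a,b,c}$, where $\Phi_{a,b,c}$ is a polynomial, symmetric in each of the three families and of degree at most $a$ in each $\alpha_i$. Introduce
$$A(x)=\prod_{i=1}^{b+c}(x-\alpha_i),\qquad B(x)=\prod_{j=1}^{a+c}(x-\beta_j),\qquad C(x)=\prod_{k=1}^{a+b}(x-\gamma_k).$$
For $c\ge1$, apply the third property to the innermost of the $c$ arches, setting $\alpha_{b+c}=\beta_1=r$. The factors $qr-\alpha_i$ and $qr-q^2\beta_j$ are, up to constants of modulus one, the factors of $\Delta(\alpha)\Delta(\beta)$ that contain $r$. What remains is
$$\Phi_{a,b,c}\big|_{\alpha_{b+c}=\beta_1=r}\doteq C(r)\,\Phi_{a,b,c-1}, \tag{2.2}$$
with $\alpha_{b+c}$ and $\beta_1$ omitted on the right.

For $m$ polynomials of degree less than $m$, let $[P_1,\dots,P_m]$ be the determinant of their coefficients in the basis $1,x,\dots,x^{m-1}$. Passing to the basis $1,\ x-r,\ (x-r)x,\dots$ is a unitriangular change, so
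$$[P_1,(x-r)P_2,\dots,(x-r)P_m]=P_1(r)\,[P_2,\dots,P_m]. \tag{2.3}$$
We claim that $\Phi_{a,b,c}\doteq D_{a,b,c}$, where
$$D_{a,b,c}=[\,A,xA,\dots,x^{a-1}A,\ \ B,xB,\dots,x^{b-1}B,\ \ C,xC,\dots,x^{c-1}C\,]. \tag{2.4}$$
This determinant is visibly symmetric in each family, and has degree at most $a$ in each $\alpha_i$.

We argue by induction on $c$. For $c=0$ the pattern is $\rho$, and (2.1) gives $\Phi_{a,b,0}\doteq\prod_{i,j}(\alpha_i-\beta_j)$. Up to sign this is Sylvester's resultant $D_{a,b,0}$.

Let $c\ge1$, and set $\alpha_{b+c}=\beta_1=r$. Replace the last $c$ columns of (2.4) by $C,(x-r)C,\dots,(x-r)x^{c-2}C$, which does not change the determinant. All columns except $C$ are now divisible by $x-r$, so (2.3) gives $\pm C(r)D_{a,b,c-1}$. By (2.2) and the induction hypothesis, there is a constant $\zeta$ of modulus one such that $\Phi_{a,b,c}-\zeta D_{a,b,c}$ vanishes at $\alpha_{b+c}=\beta_1$. By symmetry it vanishes at $\alpha_{b+c}=\beta_j$ for all $a+c$ values of $j$. Its degree in $\alpha_{b+c}$ is at most $a$, so it is zero. This proves the claim.

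## 3. From the determinant to plane partitions

Cut an equilateral triangle of side $n$ into unit triangles. In each of the three directions there are $n$ strips, which we number from a side towards the opposite corner. A unit triangle is specified by the three strips $(i,j,k)$ that contain it. The sum $i+j+k$ is $n+2$ for an upward triangle and $n+1$ for a downward one. The $a\times b\times c$ hexagon is the region
$$i\le b+c,\qquad j\le a+c,\qquad k\le a+b .$$
A lozenge joins a downward triangle $(i,j,k)$ to $(i+1,j,k)$, $(i,j+1,k)$ or $(i,j,k+1)$. As in [2], its weight is respectively
$$\gamma_k-\beta_j,\qquad \alpha_i-\gamma_k,\qquad \alpha_i-\beta_j .$$
The weight of a tiling is the product of the weights of its lozenges, and $Z_{a,b,c}$ is the sum over all tilings of the hexagon. We now show that $D_{a,b,c}=\pm Z_{a,b,c}$.

Extend the lists $\alpha$ and $\beta$ by new indeterminates as needed. Let $A_i=(x-\alpha_1)\cdots(x-\alpha_i)$, and define $B_j$ and $C_k$ in the same way. To each upward triangle with $k\le a+b+1$ attach the polynomial
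$$E(i,j,k)=A_{i-1}B_{j-1}C_{k-1},$$
of degree $n-1$. Writing $x-\gamma_k$ as a combination of $x-\alpha_i$ and $x-\beta_j$ gives
$$E(i,j,k+1)=\frac{\gamma_k-\beta_j}{\alpha_i-\beta_j}\,E(i+1,j,k)+\frac{\alpha_i-\gamma_k}{\alpha_i-\beta_j}\,E(i,j+1,k). \tag{3.1}$$
Regard the two coefficients as the weights of two steps out of $(i,j,k+1)$. Iterating (3.1) expresses each $E$ as a sum over paths ending on the $n$ upward triangles with $k=1$. We call these the sinks.

Choose $n$ sources: the $a$ sinks with $i>b+c$, the $b$ sinks with $j>a+c$, and the $c$ upward triangles with $k=a+b+1$. By the Lindström–Gessel–Viennot formula [12], the determinant of the path sums from sources to sinks is the signed sum of the weights of the vertex-disjoint families of paths. By planarity all these families have the same sign. If $F$ is their total weight, then
$$[E(\text{sources})]=\pm F\,[E(\text{sinks})]. \tag{3.2}$$

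The first $a+b$ paths have length zero. The other $c$ must end at the remaining sinks, and they stay inside the hexagon because $i$ and $j$ never decrease. A step out of $(i,j,k+1)$ crosses the downward triangle $(i,j,k)$; pair this triangle with the end of the step. Pair each uncrossed downward triangle $(i,j,k)$ of the hexagon with $(i,j,k+1)$. This is the usual bijection between path families and tilings. Comparing weights gives
$$Z_{a,b,c}=F\prod_{(i,j)\in\Theta}(\alpha_i-\beta_j), \tag{3.3}$$
where $\Theta=\{(i,j): i\le b+c,\ j\le a+c,\ c<i+j\le n\}$ indexes the downward triangles of the hexagon.

It remains to evaluate the two determinants in (3.2). Repeated use of (2.3), with $r=\alpha_1,\alpha_2,\dots$, gives
$$[A_0B_{m-1},A_1B_{m-2},\dots,A_{m-1}B_0]=\prod_{i+j\le m}(\alpha_i-\beta_j). \tag{3.4}$$
For $m=n$ this is $[E(\text{sinks})]$. The three groups of sources carry $A$, $B$ and $C$ times families of the same form, with $m=a,b,c$. In the first group the indices of $\alpha$ are shifted by $b+c$, and in the second those of $\beta$ are shifted by $a+c$. Therefore
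$$[E(\text{sources})]=\pm D_{a,b,c}\prod_{\substack{i+j\le n\\ i>b+c}}(\alpha_i-\beta_j)\prod_{\substack{i+j\le n\\ j>a+c}}(\alpha_i-\beta_j)\prod_{i+j\le c}(\alpha_i-\beta_j).$$
These three index sets and $\Theta$ partition $\{i+j\le n\}$. So (3.2) and (3.3) give $D_{a,b,c}=\pm Z_{a,b,c}$. Together with Sect. 2, this proves Theorem A. ∎

The generalized MacMahon formula of [2] follows at once. Reduce the last $b+c$ columns of (2.4) modulo $A$, evaluate them at the $\alpha_i$, and take the Laplace expansion. The result is
$$Z_{a,b,c}=\pm\sum_{\substack{I\subset\{1,\dots,b+c\}\\ |I|=c}}\frac{\prod_{i\notin I}B(\alpha_i)\prod_{i\in I}C(\alpha_i)}{\prod_{i\in I,\,j\notin I}(\alpha_i-\alpha_j)} .$$

## 4. Homogeneous limit

Set all $z_i=1$, that is, $\alpha_i=1$, $\beta_j=q$ and $\gamma_k=q^2$. Every tiling has $ab$, $bc$ and $ca$ lozenges of the three orientations, so all tilings have the same weight. Each linear factor in Theorem A and in (2.1) has modulus $\sqrt3$, and each term has $n(n-1)$ factors. Thus
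$$|\Psi_\rho|=3^{n(n-1)/2},\qquad |\Psi_{a,b,c}|=3^{n(n-1)/2}M(a,b,c),$$
where $M(a,b,c)$ is the number of plane partitions in an $a\times b\times c$ box. Since $\psi$ is positive,
$$\psi_{a,b,c}/\psi_\rho=M(a,b,c). \tag{4.1}$$
At this point [2] quotes the equality $N_{a,b,c}=M(a,b,c)$ from [4]. We shall obtain it as a consequence instead.

## 5. Generalization to all link patterns

We assume $n\ge2$, the case $n=1$ being trivial.

We need gyration on any rectangular grid with legs. A *colouring* has two black and two white edges at each vertex, with no condition on the legs. Join the legs in consecutive pairs, in either of the two possible ways, each pair meeting at a new vertex called a *terminal*. The faces enclosed by these pairs belong to one class of the checkerboard colouring of the faces. The boundaries of the faces in this class partition the edges into cycles of length 2, 3 or 4, and each grid vertex lies on two of these cycles. *Gyration* exchanges black and white on every cycle, except on the 4-cycles whose colours alternate.

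**Lemma 1** (Wieland [11], in the form used in [7]). *Gyration is an involution on colourings, and it changes the colour of every leg. It preserves the pairing, by black paths, of the terminals that have one leg of each colour.*

*Proof.* Call a vertex mixed in a cycle if its two edges in that cycle have different colours. Gyration preserves this property. A grid vertex is mixed in both of its cycles or in neither. In the second case neither cycle alternates, so all four edges at the vertex change colour. Hence the result is a colouring, and gyration is an involution. Legs lie on cycles of length at most 3, so they change colour.

Black paths pass from one cycle to another exactly at the mixed grid vertices, and they end at the mixed terminals. A cycle has zero, two or four mixed vertices. If it has none, it plays no part in these paths. If it has two, they are joined by a black arc of the cycle both before and after gyration. If it has four, it does not change. ∎

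Put $N=\sum_\pi N_\pi\,\pi$. On FPL, gyration moves all black legs one step in the same direction and preserves their pairing. Gyration with the other choice of pairs moves them one step further. So neither the colours of the legs nor the origin of the labels affects $N$, and in particular
$$RN=N. \tag{5.1}$$

Now consider the bottom row of an FPL. Number the legs counterclockwise as $\ell_j$, with $j$ modulo $4n$, so that $\ell_1,\dots,\ell_n$ lie below this row. Its horizontal edges are $f_0=\ell_0,\ f_1,\dots,f_n=\ell_{n+1}$. Let $u_j$ be the edge above its $j$th vertex.

Say that $f_j$ is of *left type* if it has the colour of $\ell_j$, and of *right type* if it has the colour of $\ell_{j+1}$. Then $f_0$ is of left type and $f_n$ of right type. If $f_{j-1}$ is of right type, it shares its colour with $\ell_j$, so $f_j$ has the other colour and is of right type too. Hence there is a unique $h\in\{1,\dots,n\}$, the *defect*, such that $f_j$ is of left type exactly for $j<h$. It is the position of the only vertex of the row where the paths go straight. The defect and the colours of the legs determine the row, whose monochromatic paths join
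$$u_j\text{ to }\ell_{j-1}\ \ (j<h),\qquad u_h\text{ to }\ell_h,\qquad u_j\text{ to }\ell_{j+1}\ \ (j>h),\qquad \ell_{h-1}\text{ to }\ell_{h+1}. \tag{5.2}$$

From now on we allow both alternating colourings of the legs. Let $\mathcal B_h$ be the set of FPL with defect $h$ and $\ell_h$ black, and $\mathcal W_h$ the set with defect $h$ and $\ell_h$ white. Label the black legs counterclockwise, giving the label $0$ to $\ell_h$ in $\mathcal B_h$ and to $\ell_{h-1}$ in $\mathcal W_h$. Let $\mathbf b_h$ and $\mathbf w_h$ be the sums of the resulting link patterns. For $h=0$ and $h=n+1$ the sets are empty and the sums are zero.

**Lemma 2.** *We have*
$$\mathbf b_h+\mathbf w_{h+1}=\mathbf w_h+R\,\mathbf b_{h+1}\qquad(0\le h\le n), \tag{5.3}$$
$$e_0\,\mathbf b_h=\mathbf w_h\qquad(1\le h\le n). \tag{5.4}$$

*Proof.* For (5.3), gyrate the square with $\ell_{h-1}$ paired to $\ell_h$, and hence $\ell_{h+1}$ paired to $\ell_{h+2}$. The defect is $h$ or $h+1$ exactly when $f_{h-1}$ is of left type and $f_{h+1}$ of right type; omit the first condition if $h=0$ and the second if $h=n$. Each of these edges lies on the same cycle as the two legs that define its type. That whole cycle changes colour, so the type is preserved.

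Gyration is therefore a bijection from $\mathcal B_h\sqcup\mathcal W_{h+1}$, where $\ell_h$ is black, to $\mathcal W_h\sqcup\mathcal B_{h+1}$, where $\ell_h$ is white. It carries the black leg $\ell_h$, labelled $0$, to $\ell_{h-1}$. This leg is labelled $0$ in $\mathcal W_h$ and $-1$ in $\mathcal B_{h+1}$, which proves (5.3).

For (5.4), delete the bottom row. Number the legs of the remaining rectangle counterclockwise as $m_0=u_h,\ m_1,\dots,m_{4n-3}$. By (5.2), $m_0$ leads to $\ell_h$, and $m_p$ leads to $\ell_{h+p+1}$ for $p\ge1$. This identifies our two sets with sets of colourings of the rectangle:

- $\mathcal B_h$ consists of those whose black legs are $m_0$, labelled $0$, and $m_{2k-1}$, labelled $k$, for $1\le k\le 2n-1$.
- $\mathcal W_h$ consists of those whose black legs are $m_{2k-2}$, labelled $k$, for $2\le k\le 2n-1$. The deleted row supplies the arch $(0,1)$.

These two boundary conditions are complementary. So gyration of the rectangle, with $m_{2k-2}$ paired to $m_{2k-1}$, is a bijection from $\mathcal B_h$ to $\mathcal W_h$. Before gyration, the terminal $k=1$ connects the black paths labelled $0$ and $1$. After gyration, its legs are white. By Lemma 1, the new pairing of $2,\dots,2n-1$ is the one obtained from the old pattern $\pi$ by connecting $0$ to $1$. With the arch $(0,1)$ added, this is $e_0\pi$. ∎

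Put $\mathbf b=\sum_h\mathbf b_h$, $\mathbf w=\sum_h\mathbf w_h$ and $S=\sum_{k=0}^{2n-1}R^k$, so that $SR=S$. Summing (5.3) over $h$ gives
$$R\,\mathbf b=\mathbf b .$$
Applying $S$ to (5.3) shows that $S(\mathbf b_h-\mathbf w_h)$ does not depend on $h$. It vanishes at $h=0$, so
$$S\,\mathbf b_h=S\,\mathbf w_h\quad\text{for all }h .$$
The FPL with $\ell_1$ black are those in $\mathcal B_1\sqcup\mathcal W_2\sqcup\mathcal B_3\sqcup\cdots$, and $S$ ignores the origin of the labels. Hence $SN=S\mathbf b=S\mathbf w$. As $N$ and $\mathbf b$ are both invariant under $R$, it follows that $N=\mathbf b$. Finally, by (5.4),
$$HN=\sum_{k=0}^{2n-1}R^ke_0R^{-k}N=S\,e_0\,\mathbf b=S\,\mathbf w=2n\,N .$$

So $N$ is a multiple of $\psi$. Appendix A shows that $N_\rho=1$. The entries of $N$ are thus positive integers, the smallest being $1$, and $N=\psi$. This proves Theorem B. ∎

## 6. Conclusion

Theorem B gives the RS correspondence for three and for four little arches, as for any other pattern. Since $\psi_\rho=1$, Eq. (4.1) becomes
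$$\psi_{a,b,c}=N_{a,b,c}=M(a,b,c).$$
This is the main result of [2], and it includes the enumeration of [4]. Theorem A is its version with spectral parameters. In [2] the case of four little arches is reached through a sketched analogue of Theorem A. We did not need that analogue and have not reproved it.

The refinement of [8] for the square is also contained in Lemma 2. With $\mathbf b(t)=\sum_h t^h\mathbf b_h$, Eqs. (5.3) and (5.4) combine into
$$R\,\mathbf b(t)=\big(t+(1-t)e_0\big)\,\mathbf b(t),$$
which is the scattering equation of that paper. We have not considered the more general domains treated in [7,8].

## Appendix A. The rainbow pattern has a single FPL

This fact is well known; we derive it from Lemma 2 by induction on $n$. The case $n=1$ is clear. Write $\mathbf v(\pi)$ for the coefficient of $\pi$ in a vector $\mathbf v$.

Every pattern occurring in $\mathbf w_h$ contains the arch $(0,1)$. The pattern $R^{-k}\rho$ does not contain it when $1\le k\le n-1$. For these $k$, Eq. (5.3) gives
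$$\mathbf b_h(R^{-k}\rho)=\mathbf b_{h+1}(R^{-k-1}\rho).$$
Starting from $k=1$ and $h\ge2$, we reach $\mathbf b_{n+1}=0$ in at most $n-1$ steps. Using $N=\mathbf b=R\mathbf b$, and then (5.3) with $h=0$, we obtain
$$N_\rho=\mathbf b(R^{-1}\rho)=\mathbf b_1(R^{-1}\rho)=\mathbf w_1(\rho).$$

In $\mathcal W_1$ the paths go straight at the bottom left vertex. This vertex is therefore also the defect of the left column, and both the bottom row and the left column are determined. Delete them. By (5.2) and its mirror image, this is a bijection from $\mathcal W_1$ to the FPL of size $n-1$ with given leg colours. It removes the black arch $(0,1)$ and keeps the other black paths in their cyclic order. Removing this arch from $\rho$ leaves a rainbow, so $\mathbf w_1(\rho)=1$ by (5.1) and the induction hypothesis.
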